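# A recursion for the center of a completed quantum affine algebra

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Etingof's theorem ([E], Theorem 2), which identifies the center of a completed quantum affine algebra with the completed ring of its integrable representations. Existence, uniqueness and Weyl symmetry of central elements all follow from one four-term recursion. The same recursion lets us repair the growth conditions in [E] and prove convergence at noncritical levels.

## 1. The completed algebra and its center.

**1.1.** Let $\tilde{\mathfrak g}$ be the untwisted affine algebra of a simple Lie algebra with Cartan subalgebra $\mathfrak h$. Write $\alpha_0,\dots,\alpha_r$ for its simple roots, $\delta$ for the null root, $\hat W$ for the Weyl group, and $\tilde Q\supset\tilde Q^+$ for the root lattice and its positive cone. Short roots have square length $2$ for the invariant form $\langle\,,\rangle$, and $\alpha_i^\vee=2\alpha_i/\langle\alpha_i,\alpha_i\rangle$.

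Normalize the fundamental weights by $\langle\hat\omega_0,\hat\omega_i\rangle=0$, and put $\hat\rho=\sum\hat\omega_i$ and $g=\langle\hat\rho,\delta\rangle>0$. Thus $\langle 2\hat\rho-\alpha_i,\alpha_i\rangle=0$. Set
$$\tilde P=\mathbb Z\delta+\sum\mathbb Z\hat\omega_i,\qquad 
\tilde P_{1/2}=\tfrac12\mathbb Z\delta+\sum\mathbb Z\hat\omega_i=\{\lambda\in\tfrac12\tilde P:\ \langle\lambda,\alpha_i^\vee\rangle\in\mathbb Z\text{ for all }i\},$$
and let $\tilde P^+_{1/2}$ be the set of dominant weights in $\tilde P_{1/2}$.

The *level* of $\lambda$ is $\langle\lambda,\delta\rangle$, and its *depth* is $d(\lambda)=-\langle\lambda,\hat\rho\rangle$. Adding a simple root preserves the level and lowers the depth.

**1.2.** Fix $N$ with $N\langle\tilde P,\tilde P\rangle\subset\mathbb Z$, and put $F=\mathbb C(\hat q)$, $q=\hat q^N$. The quantum affine algebra $U$ over $F$ has generators $E_i,F_i$ and $K_\beta$, $\beta\in\tilde P$. They satisfy $K_0=1$, $K_\beta K_\gamma=K_{\beta+\gamma}$, the quantum Serre relations, and
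$$K_\beta E_i=q^{\langle\beta,\alpha_i\rangle}E_iK_\beta,\qquad K_\beta F_i=q^{-\langle\beta,\alpha_i\rangle}F_iK_\beta,\qquad [E_i,F_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},$$
where $k_i=K_{\alpha_i}$ and $q_i=q^{\langle\alpha_i,\alpha_i\rangle/2}$. Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$. A *word* is a product of the $E_i$.

For $y\in U^-$ define $\partial_iy,\partial'_iy\in U^-$ by $[E_i,y]=(\partial_iy)k_i-k_i^{-1}(\partial_i'y)$. The Drinfeld pairing is the graded pairing $U^+\times U^-\to F$ with
$$(1,1)=1,\qquad (xE_i,y)=(x,\partial_iy),\qquad (E_ix,y)=(x,\partial'_iy).$$
It is perfect on each $U^+_\beta\times U^-_{-\beta}$ ([L], 1.2.13, 3.1.6, 33.1, up to $q\mapsto q^{-1}$ and rescaling).

Let $\mathcal B\ni 1$ be a homogeneous basis of $U^+$, let $\beta_a$ be the weight of $a\in\mathcal B$, and let $\{a^*\}$ be the dual basis of $U^-$. In these bases the defining property of the pairing reads
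$$\sum_{\beta_a=\beta+\alpha_i}a\otimes[E_i,a^*]=\sum_{\beta_a=\beta}\big(aE_i\otimes a^*k_i-E_ia\otimes k_i^{-1}a^*\big).\tag{1}$$
Indeed, pairing the first factor with $y\in U^-_{-\beta-\alpha_i}$ turns both sides into $[E_i,y]$.

**1.3.** Call a set $S\subset\frac12\tilde P$ *small* if, for all $w\in\hat W$ and $h\in\mathbb R$, only finitely many $\lambda\in S$ satisfy $d(w\lambda)\le h$. Let $A$ be the ring of series $f=\sum_{\lambda\in\tilde P}f_\lambda e^\lambda$, $f_\lambda\in F$, with small support. Put $\xi(f)=\sum f_\lambda q^{\langle\lambda,\hat\rho\rangle}K_\lambda$.

The completion $\widehat U$ consists of the formal sums
$$z=\sum_{a,b\in\mathcal B}a^*\,\xi(\phi_{ab})\,b,\qquad\phi_{ab}\in A,$$
in which only finitely many weights $\beta_b-\beta_a$ occur. Such sums are multiplied by reordering with the relations of $U$. Reordering never lowers the degree of the leftmost factor in $U^-$ or of the rightmost factor in $U^+$, so each coefficient of a product is a finite sum.

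For a series $f$ with small support, let $p_f(h)\ge0$ be the largest order of a pole at $\hat q=0$ or $\infty$ among the $f_\lambda$ with $d(\lambda)\le h$. Call $f$ *moderate* if its support has finitely many levels and $p_f(h)=o(h)$ as $h\to\infty$. The elements $z$ with all $\phi_{ab}$ moderate form a subalgebra $\widehat U_{\rm mod}\supset U$ (see 3.1).

**1.4.** Let $\mathcal O$ be the category of integrable $\tilde P_{1/2}$-graded modules $V=\bigoplus V[\lambda]$ over the algebra generated by $E_i,F_i,k_i^{\pm1}$, such that $k_i=q^{\langle\lambda,\alpha_i\rangle}$ on $V[\lambda]$ and $\sum_{d(\lambda)\le h}\dim V[\lambda]<\infty$ for all $h$. We use two standard facts ([L], 3.5, 5.2, 6.2):

- The character $\chi_V=\sum\dim V[\lambda]\,e^\lambda$ is $\hat W$-invariant. In particular, its support is small.
- Every $V$ is a direct sum of the irreducible modules $V_\mu$ with highest weights $\mu\in\tilde P^+_{1/2}$.

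So the Grothendieck ring $\operatorname{Rep}$ of $\mathcal O$ consists of the sums $\sum z_\mu[V_\mu]$ with $z_\mu\in\mathbb Z$ and $d(\mu)\to\infty$. Here and below, "$d(\mu)\to\infty$" means that only finitely many nonzero terms have depth below any given bound. Allowing $z_\mu\in F$ gives the ring $F\hat\otimes\operatorname{Rep}$.

For $V\in\mathcal O$ define an element of $\widehat U$ of weight $0$ by
$$C_V=\sum_\lambda\ \sum_{\beta_a=\beta_b}q^{\langle\lambda,2\hat\rho-\beta_a\rangle}\operatorname{Tr}_{V[\lambda]}(ab^*)\;a^*K_{2\lambda-\beta_a}\,b.\tag{2}$$
Put $C_i=C_{V_{\hat\omega_i}}$ and $D=C_{V_{\delta/2}}=q^gK_\delta$. For $\mu=\frac n2\delta+\sum m_i\hat\omega_i\in\tilde P^+_{1/2}$, put $C^\mu=D^nC_0^{m_0}\cdots C_r^{m_r}$.

**1.5. Theorem.** *(i) $C_V$ lies in the center $\mathcal Z$ of $\widehat U$. If $V$ has finitely many levels, then $C_V\in\widehat U_{\rm mod}$.*

*(ii) The map $V\mapsto C_V$ gives a ring isomorphism $F\hat\otimes\operatorname{Rep}\to\mathcal Z$. Every $z\in\mathcal Z$ has unique expansions*
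$$z=\sum z_\mu C_{V_\mu}=\sum z'_\mu C^\mu,\qquad \mu\in\tilde P_{1/2}^+,\quad d(\mu)\to\infty.$$
*If the poles at $\hat q=0,\infty$ have bounded order for one of the families $\{z_\mu\}$, $\{z'_\mu\}$, $\{\text{coefficients of }\phi_{11}\}$, then they do for all three. The center of $\widehat U_{\rm mod}$ consists of those $z$ for which $\sum z_\mu e^\mu$ is moderate. It is the polynomial ring*
$$F((D^{-1}))_{\rm mod}[C_0,\dots,C_r],$$
*where the subscript means that the coefficient of $D^{-n}$ has poles of order $o(n)$.*

*(iii) Let $L\supset F$ be a field. Let $M$ be a module over $U\otimes L(s)$ with highest weight $\sigma:\tilde P\to L(s)^*$, where $\sigma(\delta)\in s^{-1}L[s^{-1}]$. Then the action extends to $\widehat U_{\rm mod}$ on $M\otimes L((s))$. If $V$ has finitely many levels, then $C_V$ acts by the scalar*
$$\sum_\lambda\dim V[\lambda]\;q^{2\langle\lambda,\hat\rho\rangle}\sigma(2\lambda).\tag{3}$$

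*(iv) Let $M$ be a $U$-module with highest weight $\nu\in\tilde P$, where $\mp(\langle\nu,\delta\rangle+g)>0$. Then the action extends to $\widehat U_{\rm mod}$ on $M\otimes\mathbb C((\hat q^{\pm1}))$. If $V$ has finitely many levels, then $C_V$ acts by $\sum_\lambda\dim V[\lambda]\,q^{2\langle\lambda,\nu+\hat\rho\rangle}$.*

**1.6. Remarks.** 1. This is Theorem 2 of [E], on which the construction of affine Macdonald operators there rests. The completed tensor product and the descending powers of $K_\delta$ express the topology specified in [E], 2.8. Three points in the printed definitions have to be corrected, as the next remarks explain.

2\. In [E] every $\phi_{ab}$ is required to have poles of bounded order. Such sums do not form an algebra, because moving $E_i$ past $\xi(f)$ multiplies $f_\lambda$ by $q^{-\langle\lambda,\alpha_i\rangle}$. Nor do they include $C_0$: the extremal weights contribute coefficients $q_i-q_i^{1-2j}$ to its series $\phi_{E_iE_i}$, with $j$ arbitrarily large.

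We therefore treat both the algebra with no bound and the algebra with a sublinear bound. The bounded ("tempered") series of [E] are accounted for in (ii). Moreover, by Lemma 2 below, any algebra between $U$ and $\widehat U$ has as its center its intersection with $\mathcal Z$.

3\. A restriction on levels is necessary in (iii) and (iv). The series $f=\sum_{m\ge0}e^{m(\hat\omega_0-\delta)}$ meets all the conditions of [E]. Yet on a vector of the noncritical weight $\hat\omega_0+\delta-\hat\rho$, the element $\xi(f)$ gives $1+1+\cdots$. It also diverges for $\sigma(\lambda)=s^{-\langle\lambda,\hat\omega_0+\delta\rangle}$.

4\. Formula (2) is the expansion of the element $\operatorname{Tr}_V(R_{21}R(1\otimes K_{2\hat\rho}))$ of [E], 2.6. Here $R$ is the operator $q^{\langle\mathrm{wt},\mathrm{wt}\rangle}$ times $\sum a\otimes a^*$. The expansion printed in [E] has a different Cartan factor. For the two-dimensional module of $\mathfrak{sl}_2$, formula (2) gives the Casimir element $qk+q^{-1}k^{-1}+(q-q^{-1})^2FE$, as it should.

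5\. In finite type the elements $C_V$ are due to Drinfeld [Dr] and Reshetikhin [R], and the Harish-Chandra isomorphism to Rosso [Ro] and Tanisaki [T]; see also [J], Ch. 6, and [DZ]. Centers of completed enveloping algebras were studied by Kac [K1], by means of Verma modules. For quantum generalizations see [KT] and [BY].

The proof in [E] uses the universal $R$-matrix and its fusion property, a $q$-analogue of Kac's uniqueness theorem, the Kac–Kazhdan embeddings of Verma modules, and Looijenga's theorem [Lo]. The proof below uses none of these. Its inputs are the standard facts recalled above, which are already needed to define $C_V$ and $\operatorname{Rep}$.

## 2. The recursion and the description of the center.

**2.1.** Write $z\in\widehat U$ as $\sum_a a^*z(a)$, with $z(a)\in\xi(A)\otimes U^+$, and extend $z(\cdot)$ linearly to $U^+$. For $x\in U^+_\beta$ define $\tau_\lambda(x)$ by
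$$z(x)=\sum_{\lambda\in\frac12\tilde P}q^{\langle\lambda,2\hat\rho-\beta\rangle}K_{2\lambda-\beta}\,\tau_\lambda(x).\tag{4}$$
The values $\tau_\lambda(x)$ lie in $U^+$, with $q^{1/2}$ adjoined to the scalars when necessary. It is not needed for $x=1$. For each $x$, the set of $\lambda$ with $\tau_\lambda(x)\neq0$ is small.

**Lemma 1.** *The element $z$ commutes with $E_i$ if and only if, for all $\lambda$, $\beta$ and $x\in U^+_\beta$,*
$$\boxed{\ \tau_\lambda(xE_i)=\tau_{\lambda+\alpha_i}(E_ix)+q^{\langle\lambda,\alpha_i\rangle}\tau_\lambda(x)E_i-q^{\langle\beta-\lambda,\alpha_i\rangle}E_i\tau_\lambda(x).\ }\tag{5}$$

*Proof.* We have $[E_i,z]=\sum[E_i,a^*]z(a)+\sum a^*[E_i,z(a)]$. Apply (1) to the first sum, and use $k_i^{-1}a^*=q^{\langle\beta_a,\alpha_i\rangle}a^*k_i^{-1}$. This gives
$$[E_i,z](x)=k_iz(xE_i)-q^{\langle\beta,\alpha_i\rangle}k_i^{-1}z(E_ix)+E_iz(x)-z(x)E_i.$$
By (4), the coefficients of $K_{2\lambda-\beta}$ in the four terms are $q^{\langle\lambda,2\hat\rho-\beta-\alpha_i\rangle}$ times
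$$\tau_\lambda(xE_i),\qquad-\tau_{\lambda+\alpha_i}(E_ix),\qquad q^{\langle\beta-\lambda,\alpha_i\rangle}E_i\tau_\lambda(x),\qquad-q^{\langle\lambda,\alpha_i\rangle}\tau_\lambda(x)E_i.$$
For the second term we used $\langle2\hat\rho-\alpha_i,\alpha_i\rangle=0$. $\square$

**2.2.** Each term on the right of (5) involves a smaller depth or a shorter word than the left side. This gives uniqueness.

**Lemma 2.** *Suppose that $z\in\widehat U$ commutes with all the $E_i$.*

*(a) If $z(1)=0$, then $z=0$.*

*(b) If $z$ has weight $0$, then $z$ is central.*

*Proof.* (a) Suppose $z\ne0$. Among the pairs $(y,\lambda)$ with $y$ a word and $\tau_\lambda(y)\ne0$, choose one with $y$ as short as possible, and then with $d(\lambda)$ as small as possible. Since $z(1)=0$, we can write $y=xE_i$. All three terms on the right of (5) then vanish, a contradiction.

(b) Having weight $0$, the element $z$ commutes with $\xi(A)$. Hence $z'=[F_j,z]$ satisfies
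$$[E_i,z']=[[E_i,F_j],z]+[F_j,[E_i,z]]=0.$$
As $z'$ has weight $-\alpha_j$, and $U^+$ has no such weight, $z'(1)=0$. So $z'=0$ by (a). Thus $z$ commutes with $U^-$, $\xi(A)$ and $U^+$, and therefore with $\widehat U$. $\square$

Conversely, an element commuting with all $K_\beta$ has weight $0$. For $z$ of weight $0$ we have $\tau_\lambda(1)\in F$, and we define
$$\operatorname{hc}(z)=\sum_\lambda\tau_\lambda(1)e^\lambda.$$
This is the series $\phi_{11}$ with its exponents halved. In a product of two elements of weight $0$, only the two terms $\xi(\phi_{11})$ contribute to the term with $a=b=1$. So $\operatorname{hc}$ is a ring homomorphism. By Lemma 2(a) it is injective on $\mathcal Z$.

**2.3.** Applied to the powers of a single generator, (5) gives the symmetry. Let $J$ be the ring of $\hat W$-invariant series over $F$ with small support in $\tilde P_{1/2}$.

**Lemma 3.** *If $z\in\mathcal Z$, then $\operatorname{hc}(z)\in J$.*

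*Proof.* Fix $i$ and a string $\lambda_0+\mathbb Z\alpha_i\subset\frac12\tilde P$. Label its points by $j=\langle\lambda,\alpha_i^\vee\rangle$, so that $j$ runs over a coset of $2\mathbb Z$ in $\frac12\mathbb Z$. Since $z$ has weight $0$, we can write $\tau_\lambda(E_i^n)=t_n(j)E_i^n$. Extend $t_n$ by zero to $\frac12\mathbb Z$. Each $t_n$ has finite support, by smallness for $w=1$ and $w=s_i$. For $x=E_i^n$, equation (5) becomes
$$t_{n+1}(j)-t_{n+1}(j+2)=(q_i^{\,j}-q_i^{\,2n-j})\,t_n(j).\tag{6}$$
If $t_n$ vanishes outside $[u,v]$, then (6) and finiteness of support force $t_{n+1}$ to vanish outside $[u+2,v]$. Hence $t_n=0$ for large $n$.

We prove $t_n(j)=t_n(2n-j)$ by descending induction on $n$. If this holds for $n+1$, then the left side of (6) changes sign under $j\mapsto2n-j$. So does the factor $q_i^j-q_i^{2n-j}$, which is nonzero for $j\ne n$. The claim for $n$ follows.

In particular $t_0(j)=t_0(-j)$. If $t_0(j)\neq0$, then $-j$ lies in the coset $j+2\mathbb Z$. So $j$ is an integer, and $-j$ is the label of $s_i\lambda$. Therefore $\operatorname{hc}(z)$ is supported in $\tilde P_{1/2}$ and is fixed by every $s_i$. $\square$

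**2.4.** We also need the classical leading-term argument for exponential invariants (cf. [B]).

**Lemma 4.** *For each $\mu\in\tilde P^+_{1/2}$ let $\psi_\mu\in J$ have the form $e^\mu+\sum_{0\ne\beta\in\tilde Q^+}n_{\mu\beta}e^{\mu-\beta}$, with $n_{\mu\beta}\in\mathbb Z$. Then $J$ consists of the sums $f=\sum z_\mu\psi_\mu$ with $d(\mu)\to\infty$, and $f$ determines the $z_\mu$. The series $f$ and $\sum z_\mu e^\mu$ have the same levels and the same function $p(h)$.*

*Proof.* Such a sum has finitely many terms below each depth and is invariant, so it lies in $J$.

Conversely, let $0\ne f\in J$. The finitely many weights of least depth in its support are dominant, since $\langle\mu,\alpha_i^\vee\rangle<0$ would give $d(s_i\mu)<d(\mu)$. The coefficients $z_\mu$ at this depth are forced to equal $f_\mu$. Subtract the corresponding $z_\mu\psi_\mu$ and repeat. Depths lie in $\frac1{2N}\mathbb Z$, so this process produces the unique expansion.

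Each $z_\mu$ is an integer combination of the $f_\lambda$ with $\lambda\in\mu+\tilde Q^+$. Each $f_\lambda$ is an integer combination of the $z_\mu$ with $\mu\in\lambda+\tilde Q^+$. This gives the last assertion. $\square$

**2.5. Proof of (i) and (ii) for $\widehat U$.** For $z=C_V$, formula (2) says that
$$\tau_\lambda(x)=\sum_{\beta_b=\beta}\operatorname{Tr}_{V[\lambda]}(xb^*)\,b,\qquad x\in U^+_\beta.$$
Weight spaces are finite-dimensional, so $\operatorname{Tr}_{V[\lambda+\alpha_i]}(E_ixb^*)=\operatorname{Tr}_{V[\lambda]}(xb^*E_i)$. Using (1), we obtain
$$\begin{aligned}\tau_\lambda(xE_i)-\tau_{\lambda+\alpha_i}(E_ix)&=\sum_{\beta_b=\beta+\alpha_i}\operatorname{Tr}_{V[\lambda]}\big(x[E_i,b^*]\big)\,b\\&=\sum_{\beta_b=\beta}\Big(\operatorname{Tr}_{V[\lambda]}(xb^*k_i)\,bE_i-\operatorname{Tr}_{V[\lambda]}(xk_i^{-1}b^*)\,E_ib\Big).\end{aligned}$$
Here $k_i$ acts on $V[\lambda]$ and $k_i^{-1}$ acts on $V[\lambda-\beta]$, so this is exactly (5). By Lemmas 1 and 2(b), $C_V$ is central. Also $\operatorname{hc}(C_V)=\chi_V$.

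If $d(\mu)\to\infty$, then $\sum z_\mu C_{V_\mu}$ is a well-defined element of $\widehat U$. Indeed, each $\tau_\lambda$ is a finite sum, and the weights of these $V_\mu$ together form a small set. This element has weight $0$ and satisfies the linear equations (5), so it is central. With Lemma 3 we now have maps
$$F\hat\otimes\operatorname{Rep}\ \xrightarrow{\ C\ }\ \mathcal Z\ \xrightarrow{\ \operatorname{hc}\ }\ J.$$
The composite is the character map. It is multiplicative, and it is bijective by Lemma 4 with $\psi_\mu=\chi_{V_\mu}$. Since $\operatorname{hc}$ is an injective ring homomorphism, both maps are ring isomorphisms.

In particular $C^\mu=C_{T_\mu}$, where $T_\mu=V_{n\delta/2}\otimes\bigotimes_iV_{\hat\omega_i}^{\otimes m_i}$. So sums $\sum z'_\mu C^\mu$ converge for the same reason as above. Lemma 4 with $\psi_\mu=\chi_{T_\mu}$ gives the second expansion. The last assertion of that lemma gives the statement about bounded poles. $\square$

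## 3. Growth of coefficients and the action in highest weight modules.

**3.1.** The following estimate controls all the powers of $q$ that occur.

**Lemma 5.** *Let $S$ be a small set with finitely many levels, and let $\eta$ be a real weight of level $\kappa$. Then, as $d(\lambda)\to\infty$ in $S$,*
$$\langle\lambda,\eta\rangle=-\big(\kappa/g+o(1)\big)\,d(\lambda).$$

*Proof.* Subtracting $(\kappa/g)\hat\rho$ from $\eta$, we may assume that $\eta\in\mathfrak h^*_{\mathbb R}+\mathbb R\delta$. The function $\langle\lambda,\delta\rangle$ is bounded on $S$.

The group $\hat W$ contains translations $t_\gamma$, with $\gamma$ in a lattice spanning $\mathfrak h^*_{\mathbb R}$, such that $t_\gamma\hat\rho\in\hat\rho+g\gamma+\mathbb R\delta$ ([K2], 6.5). Since $\langle\lambda,t_{\pm n\gamma}\hat\rho\rangle$ is bounded above on $S$, for every $n\geq1$ there is a constant $c_n$ with
$$ng\,|\langle\lambda,\gamma\rangle|\le d(\lambda)+c_n\qquad(\lambda\in S).$$
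Hence $\langle\lambda,\gamma\rangle=o(d(\lambda))$, and the lemma follows by linearity. $\square$

Thus the substitution $f_\lambda\mapsto q^{\langle\lambda,\gamma\rangle}f_\lambda$, for $\gamma\in\tilde Q$, preserves moderate series. Sums and products preserve them too, since $p_{ff'}(h)\le p_f(h+c)+p_{f'}(h+c)$ for some constant $c$. So $\widehat U_{\rm mod}$ is an algebra.

**3.2. Lemma 6.** *An element $z\in\mathcal Z$ lies in $\widehat U_{\rm mod}$ if and only if $\operatorname{hc}(z)$ is moderate.*

*Proof.* Necessity is clear. For sufficiency we show, by induction on the length $n$ of a word $y$, that the coordinates of $\sum_\lambda\tau_\lambda(y)e^\lambda$ in the basis $\mathcal B$ are moderate. The case $n=0$ is the hypothesis.

For $n>0$, apply (5) to $\tau_\lambda(y)$, then to the first term on the right, and so on. At each step the word is rotated and the depth drops, so this term eventually vanishes. Thus $\tau_\lambda(y)$ is a finite sum of terms
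$$q^{\langle\mu,\alpha_i\rangle}\tau_\mu(x)E_i\qquad\text{and}\qquad-q^{\langle\beta-\mu,\alpha_i\rangle}E_i\tau_\mu(x),$$
where $x$ is a word of length $n-1$ and weight $\beta$, and $\mu\in\lambda+\tilde Q^+$. Such a $\mu$ has the same level as $\lambda$, and $d(\mu)\le d(\lambda)$.

There are finitely many pairs $(x,i)$, and multiplication by $E_i$ acts on coordinates by fixed matrices. By induction and Lemma 5, these terms have finitely many levels and poles of order $o(h)$, uniformly for $d(\mu)\le h$. A sum has no worse poles than its terms, so the induction is complete.

Finally, by (4), $\phi_{ab}$ is the $b$-coordinate of $\sum_\lambda q^{\langle\hat\rho-\lambda,\beta_a\rangle}\tau_\lambda(a)\,e^{2\lambda-\beta_a}$. Since $a$ is a combination of words, this series is moderate by Lemma 5. $\square$

**3.3. End of the proof of the Theorem.** The character $\chi_V$ has integer coefficients, so Lemma 6 completes (i).

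By Lemma 2(b), the center of $\widehat U_{\rm mod}$ is $\mathcal Z\cap\widehat U_{\rm mod}$. By Lemmas 6 and 4, a central element $z$ belongs to it exactly when $\sum z_\mu e^\mu$ is moderate, or equivalently when $\sum z'_\mu e^\mu$ is moderate. For dominant weights $\mu=\frac n2\delta+\sum m_i\hat\omega_i$, finitely many levels means finitely many tuples $(m_i)$. For each tuple, $d(\mu)=-ng/2+\text{const}$. This gives the polynomial ring and completes (ii).

For (iii) and (iv), let $f$ be moderate. On a vector on which each $K_\lambda$ acts by $\sigma'(\lambda)$, the element $\xi(f)$ is to act by
$$\sum_\lambda f_\lambda\,q^{\langle\lambda,\hat\rho\rangle}\sigma'(\lambda).\tag{7}$$
We check that this converges for every weight $\sigma'$ of $M$.

In (iii), $\sigma'$ differs from $\sigma$ by powers of $q$. The order of $\sigma(\lambda)$ at $s=0$ is additive in $\lambda$, so it equals $-\langle\lambda,\eta\rangle$ for some real weight $\eta$. The condition on $\sigma(\delta)$ shows that $\eta$ has positive level. By Lemma 5, the terms of (7) tend to $0$ in $L((s))$.

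In (iv), the terms are $f_\lambda q^{\langle\lambda,\nu-\beta+\hat\rho\rangle}$ for some $\beta\in\tilde Q^+$. By Lemma 5 the exponent is $-(\kappa/g+o(1))\,d(\lambda)$, where $\kappa=\langle\nu,\delta\rangle+g$. The poles of $f_\lambda$ have order $o(d(\lambda))$. So (7) converges in $\mathbb C((\hat q))$ if $\kappa<0$, and in $\mathbb C((\hat q^{-1}))$ if $\kappa>0$.

In both cases (7) is a ring homomorphism in $f$. Each vector of $M$ is killed by almost all $b\in\mathcal B$, so an element of $\widehat U_{\rm mod}$ acts on it by a finite sum. The reordering rules hold in $M$, so this defines an action of $\widehat U_{\rm mod}$.

On the highest weight vector only the term $a=b=1$ of (2) survives, and it gives (3). In case (iv), $\sigma(\lambda)=q^{\langle\nu,\lambda\rangle}$. Since $C_V$ is central and this vector generates $M$, it acts by the same scalar on all of $M$. $\square$

**Remarks.** 1. The correspondence between central elements and quantum traces is the idea of [Dr] and [Ro], and the coordinates (4) are that correspondence written out. Identity (1) is one of the intertwining relations of the quasi-$R$-matrix ([L], 4.1; [J], 7.1). Recovering a central element from its Cartan part goes back to [K1].

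What I have not found in the literature is the use of the single recursion (5) to obtain uniqueness, commutation with the $F_i$, Weyl symmetry and the growth estimate together.

2\. The proofs of Lemmas 1–4 do not use that $\tilde{\mathfrak g}$ is affine. In finite type, with the weight lattice in place of $\tilde P$ and $\tilde P_{1/2}$, small sets are finite, and Section 2 proves the theorem of Drinfeld and Reshetikhin.
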